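\documentclass[12pt, leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

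\title{Automorphisms of toroidal Lie superalgebras:\\ a proof without cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grantcharov and Pianzola on
generators for the automorphism group of $\fg\otimes_k R$, where $\fg$ is a
finite dimensional simple Lie superalgebra over an algebraically closed
field $k$ of characteristic $0$. The proof treats all $\fg$ at once, and
applies to every commutative $k$-algebra $R$ with trivial Picard group.
\end{abstract}

\section{Introduction}

This note gives a short proof of the main theorem of Grantcharov and
Pianzola \cite[\S5]{GP2}.\footnote{All references to \cite{GP2}, and all
comparisons with it, concern the arXiv version of 2006.} For a finite
dimensional simple Lie superalgebra $\fg$, that theorem lists five subgroups
which generate the automorphism group of the $k$-Lie superalgebra
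$\fg\otimes_k R$. It assumes that $\Pic(R)=0$, and that $R$ is a Noetherian
domain or has connected spectrum and a rational point. The theorem extends
Pianzola's result for simple Lie algebras \cite{P1}, and builds on the
determination of the algebraic group $\bAut(\fg)$ in \cite{S} and
\cite{GP1}. Its proof combines that determination with a conjugacy theorem
over $R$ from \cite{P2}, a specialization at a rational point, and a
case-by-case study of root spaces and root lattices.

We do all the Lie theory over $k$, and bring in $R$ only at the end. The
classical conjugacy theorems for Levi and Cartan subalgebras show that
$\bAut(\fg)$ is a single orbit of a group assembled from the proposed
generators. The stabilizer is connected and solvable. By Hilbert's
Theorem~90, such an action remains transitive on $R$-points when
$\Pic(R)=0$, and this is the theorem. Neither the classification of simple
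Lie superalgebras, nor the structure of $\bAut(\fg)$, nor any conjugacy
theorem over $R$ is needed.

The tools are well known. The step over $k$ is a Frattini argument, and the
treatment of solvable groups by successive extensions goes back to
Rosenlicht \cite{R}. The idea of studying $\fg\otimes_k R$ through torsors
that are trivial when $\Pic(R)=0$ is Pianzola's (\cite{P2}, \cite{P3}), who
applied it to diagonalizable subalgebras. The simplification comes from
applying it instead to one torsor over the whole of $\bAut(\fg)$.

The argument also gives somewhat more than \cite{GP2}. The ring need not be
Noetherian, reduced or connected, and need not have a rational point.
Moreover, each automorphism is a product of just four generators, taken in a
fixed order. The toroidal case $R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$ is covered
because this ring is factorial.

\section{Notation and conventions}

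The base field $k$ is algebraically closed and has characteristic $0$. The
letter $R$ stands for a commutative associative unital $k$-algebra, and
$V(R)=V\otimes_k R$ for any $k$-space $V$. We fix a finite dimensional
simple Lie superalgebra $\fg=\fg_{\bar0}\oplus\fg_{\bar1}$ over $k$. Thus
$[\fg,\fg]=\fg$, and the only graded ideals of $\fg$ are $0$ and $\fg$.
Automorphisms are always even.

An algebraic group means an affine group scheme of finite type over $k$. By
Cartier's theorem such a group is reduced, so closed subgroups, such as
stabilizers and inverse images, are determined by their $k$-points. We write
$\bAut(\fg)$ for the algebraic group with $\bAut(\fg)(R)=\Aut_R(\fg(R))$.
Varieties need not be irreducible. We use three textbook facts.

\medskip
(A) If an algebraic group $\bE$ acts on a variety $X$, transitively on
$k$-points, and $\bK$ is the stabilizer of $x\in X(k)$, then the orbit map
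induces an isomorphism $\bE/\bK\simeq X$. If $\bK'$ is a closed normal
subgroup of $\bK$, then $\bE/\bK'\to\bE/\bK$ is a torsor under $\bK/\bK'$.
See \cite[\S6]{Bo} and \cite[III, \S3]{DG}.

\medskip
(B) A connected solvable algebraic group has a finite chain of closed
subgroups ending in $1$, each normal in the preceding one with quotient
$\bG_a$ or $\bG_m$ \cite[\S15]{Bo}. Unipotent groups are connected, as the
characteristic is $0$.

\medskip
(C) Torsors over $\Spec R$ under $\bG_a$ are classified by
$H^1(\Spec R,\mathcal O)=0$, and those under $\bG_m$ by $\Pic(R)$ (Hilbert's
Theorem~90). See \cite[III, \S\S3--4]{M}.

\section{Structure of the even part of $\fg$}

Fix a Levi subalgebra $\fs$ of $\fg_{\bar0}$, a Cartan subalgebra $\fh$ of
$\fs$, and a base $\Pi_0$ of the root system of $(\fs,\fh)$. Let $\fr$ be
the radical of $\fg_{\bar0}$ and put $\fn=[\fg_{\bar0},\fr]$. This ideal is
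stable under all automorphisms of $\fg_{\bar0}$, and $\fn\cap\fs=0$ because
$\fn\subset\fr$. The following is classical
\cite[I, \S\S5.3, 6.4, 6.8]{Bou}.

\medskip
(D) The elements of $\fn$ act nilpotently on every finite dimensional
$\fg_{\bar0}$-module. Every Levi subalgebra of $\fg_{\bar0}$ equals
$\exp(\ad y)(\fs)$ for some $y\in\fn$ (Malcev's theorem).

\begin{remark}\label{dictionary}{\rm
This remark serves only to match our notation with that of \cite{GP2}.
There the even part comes with a grading
$\fg_{\bar0}=\fg_0\oplus\fg_2\oplus\dots\oplus\fg_{2r}$, where $\fg_0$ is
reductive and $r=0$ unless $\fg$ is of Cartan type. The chosen Levi
subalgebra is $\fs=\fg_0^{ss}=[\fg_0,\fg_0]$. Put
$\fg^2=\bigoplus_{i>0}\fg_{2i}$. The image of $\fr$ in
$\fg_{\bar0}/\fg^2\simeq\fg_0$ is a solvable ideal, hence central. Therefore
$\fn\subset\fg^2$.}
\end{remark}

\section{Three subgroups of $\bAut(\fg)$}

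\subsection{The group $\bG$ and its image}

Let $\bG$ be the simply connected semisimple group with Lie algebra $\fs$,
and $\bT$ its maximal torus with Lie algebra $\fh$. The $\fs$-module $\fg$
integrates to a representation of $\bG$. Since $\bG$ is connected and $\fs$
acts by even derivations, this is a homomorphism $\Ad:\bG\to\bAut(\fg)$. It
stabilizes $\fs$, on which it is the usual adjoint representation. The
conjugacy of Cartan subalgebras and the simple transitivity of the Weyl
group on bases give the following (see \cite[\S\S11, 14]{Bo}).

\medskip
(E) The group $\bG(k)$ acts transitively on the pairs formed by a Cartan
subalgebra of $\fs$ and a base of its root system. The stabilizer of
$(\fh,\Pi_0)$ is $\bT(k)$.

\subsection{The unipotent group $\bU$}\label{U}

By (D), $\ad\fn$ is a Lie algebra of nilpotent even derivations of $\fg$.
The exponential therefore maps it isomorphically, as a variety, onto a
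closed unipotent subgroup $\bU$ of $\bAut(\fg)$, and
$\bU(R)=\exp(\ad\fn(R))$. The subgroup $\bU$ is normal because automorphisms
preserve $\fn$. As $\fn$ is an ideal of $\fg_{\bar0}$,
\begin{equation}\label{congruence}
u(x)-x\in\fn\qquad\text{for all } u\in\bU(k),\ x\in\fg_{\bar0}.
\end{equation}

The theorem of \cite{GP2} is stated with a group $\bN$, which is trivial
unless $\fg$ is of Cartan type. In that case $\bN(R)$ is defined by the
conditions $(\varphi-\Id)\,\fg_{2i}(R)\subset\bigoplus_{j>i}\fg_{2j}(R)$ for
all $i$, and it contains $\exp(\ad\fg^2(R))$. By Remark~\ref{dictionary},
$\bU(R)\subset\bN(R)$ for every $\fg$.

\subsection{The group $\bAut(\fg,\Pi_0)$}

As in \cite{GP2}, let $\bP=\bAut(\fg,\Pi_0)$ be the subgroup of $\bAut(\fg)$
that preserves $\fs$, $\fh$ and $\Pi_0$. It is closed, being the stabilizer
of three subspaces of $\fg$: namely $\fs$, $\fh$, and the Borel subalgebra
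of $\fs$ given by $\Pi_0$. It contains the group $\bAut(\fg;\fs)$ of
automorphisms fixing $\fs$ pointwise.

Form $\bD=\bU\rtimes\bG$, where $g\in\bG$ acts on $\bU$ as conjugation by
$\Ad g$, and consider the homomorphism
$$
\pi:\bD\to\bAut(\fg),\qquad \pi(u,g)=u\Ad(g).
$$

\begin{proposition}\label{frattini}
(i) $\Aut_k(\fg)=\pi(\bD(k))\,\bP(k)$.

(ii) The group $\pi^{-1}(\bP)$ is connected and solvable.
\end{proposition}

\noindent{\bf Proof.} (i) Let $\sigma\in\Aut_k(\fg)$. Then $\sigma(\fs)$ is
a Levi subalgebra of $\fg_{\bar0}$, so by (D) there is $u\in\bU(k)$ such
that $u^{-1}\sigma$ stabilizes $\fs$. By (E) there is $g\in\bG(k)$ such that
$\Ad g$ and $u^{-1}\sigma$ send $(\fh,\Pi_0)$ to the same pair. Hence
$\pi(u,g)^{-1}\sigma\in\bP(k)$.

(ii) Put $\bC=\bU\cap\bAut(\fg;\fs)\subset\bP$. We claim that
$\pi^{-1}(\bP)=\bC\rtimes\bT$. Clearly $\pi$ maps $\bC$ and $\bT$ into
$\bP$. Conversely, suppose that $u\Ad(g)\in\bP(k)$. Both $u\Ad(g)$ and
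$\Ad g$ stabilize $\fs$, hence so does $u$. By (\ref{congruence}) we get
$u(x)-x\in\fs\cap\fn=0$ for all $x\in\fs$, that is, $u\in\bC(k)$. Then
$\Ad g\in\bP(k)$, and $g\in\bT(k)$ by (E). This proves the claim. Since
$\bC$ is unipotent and $\bT$ is a torus, (ii) follows. \hfill$\square$

\section{Abstract automorphisms of $\fg(R)$}

We let $\theta\in\Aut_k(R)$ act on $\fg(R)$ as $\Id\otimes\theta$.

\begin{lemma}\label{centroid}
$\Aut_k(\fg(R))=\Aut_R(\fg(R))\,\Aut_k(R)$.
\end{lemma}

\noindent{\bf Proof.}\footnote{This is the standard centroid argument, which
is also the first step in \cite{GP2}. Compare \cite[Lemma 4.4]{ABP} and
\cite[Lemma 2(v)]{Kl}.}
Let $Z$ be the algebra of even $k$-linear endomorphisms of $\fg(R)$ that
commute with $\ad a$ for all $a\in\fg(R)$. It contains $R$, acting by
multiplication. We show that $Z=R$.

Let $c\in Z$. Choose a $k$-basis $(r_i)$ of $R$, and write
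$c(x\otimes1)=\sum_i c_i(x)\otimes r_i$ for $x\in\fg$. Only finitely many
$c_i$ are nonzero. Each $c_i$ is even and commutes with $\ad\fg$, so its
eigenspaces are graded ideals, and it is a scalar. Thus there is $s\in R$
with $c(x\otimes1)=x\otimes s$ for all $x$. For $x,y\in\fg$ and $r\in R$,
$$
c([y,x]\otimes r)=[y\otimes r,\,c(x\otimes1)]=[y,x]\otimes rs.
$$
As $[\fg,\fg]=\fg$, the map $c$ is multiplication by $s$.

Conjugation by any $\sigma\in\Aut_k(\fg(R))$ preserves $Z=R$. So there is
$\theta\in\Aut_k(R)$ with $\sigma(ra)=\theta(r)\sigma(a)$ for all $r\in R$
and $a\in\fg(R)$. Then $\sigma\circ(\Id\otimes\theta)^{-1}$ is $R$-linear.
\hfill$\square$

\begin{lemma}\label{lift}
Let an algebraic group $\bE$ act on a variety $X$, transitively on
$k$-points, and suppose that the stabilizer $\bK$ of $x\in X(k)$ is
connected and solvable. If $\Pic(R)=0$, then $X(R)=\bE(R)\cdot x$.
\end{lemma}

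\noindent{\bf Proof.} Take a chain
$\bK=\bK_0\supset\bK_1\supset\dots\supset\bK_m=1$ as in (B). By (A), the
orbit map factors as
$$
\bE=\bE/\bK_m\to\dots\to\bE/\bK_1\to\bE/\bK_0\simeq X,
$$
and each arrow is a torsor under $\bG_a$ or $\bG_m$. The pullback of such a
torsor along an $R$-point of its base has a section, by (C). So each arrow
is surjective on $R$-points. \hfill$\square$

\begin{theorem}\label{main}
Let $R$ be a commutative $k$-algebra with $\Pic(R)=0$. Then every
$\sigma\in\Aut_k(\fg(R))$ can be written as
$$
\sigma=u\circ\Ad(g)\circ p\circ(\Id\otimes\theta)
$$
with $u\in\bU(R)$, $g\in\bG(R)$, $p\in\bAut(\fg,\Pi_0)(R)$ and
$\theta\in\Aut_k(R)$. In particular, for $\fs=\fg_0^{ss}$, the five subgroups
$$
\Aut_k(R),\quad \Ad\bG(R),\quad \bAut(\fg,\Pi_0)(R),\quad \bN(R),\quad
\bAut(\fg;\fg_0^{ss})(R)
$$
generate $\Aut_k(\fg(R))$.
\end{theorem}

\noindent{\bf Proof.} Let $\bE=\bD\times\bP$ act on the variety
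$X=\bAut(\fg)$ by
$$
(d,p)\cdot a=\pi(d)\,a\,p^{-1}.
$$
By Proposition~\ref{frattini}(i), the action is transitive on $k$-points.
The stabilizer of $\Id$ consists of the pairs $(d,\pi(d))$ with
$\pi(d)\in\bP$. It is isomorphic to $\pi^{-1}(\bP)$, hence connected and
solvable by Proposition~\ref{frattini}(ii). Lemma~\ref{lift} now gives
\begin{equation}\label{linear}
\Aut_R(\fg(R))=\bE(R)\cdot\Id=\bU(R)\,\Ad(\bG(R))\,\bP(R).
\end{equation}
Together with Lemma~\ref{centroid}, this is the first assertion. The second
follows because $\bU(R)\subset\bN(R)$ by \S\ref{U}. \hfill$\square$

\begin{remark}{\rm
The proof of (\ref{linear}) does not use the simplicity of $\fg$. That
equality therefore holds for every finite dimensional Lie superalgebra over
$k$, and in particular for every finite dimensional Lie algebra.}
\end{remark}

\begin{remark}{\rm
In Theorem~\ref{main} it is enough that $\Pic(R)$ be torsion free. Indeed,
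identify the stabilizer with $\bC\rtimes\bT$, and factor the orbit map as
$\bE\to\bE/\bC\to\bAut(\fg)$. The first arrow is a tower of $\bG_a$-torsors,
so it is surjective on $R$-points for every $R$. The second is a
$\bT$-torsor, given by $\dim\bT$ classes in the Picard group of the variety
$\bAut(\fg)$. Each component of this variety is isomorphic to a connected
algebraic group, so this Picard group is finite \cite[\S4]{KKLV}. The
classes thus pull back to torsion elements of $\Pic(R)$, which vanish.}
\end{remark}

\begin{thebibliography}{KKLV}

\bibitem[ABP]{ABP} B. Allison, S. Berman, A. Pianzola, Covering algebras II:
Isomorphism of loop algebras, {\it J. reine angew. Math.} {\bf 571} (2004),
39--71.

\bibitem[Bo]{Bo} A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Springer,
New York, 1991.

\bibitem[Bou]{Bou} N. Bourbaki, {\it Lie Groups and Lie Algebras, Chapters
1--3}, Springer, Berlin, 1989.

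\bibitem[DG]{DG} M. Demazure, P. Gabriel, {\it Groupes alg\'ebriques, Tome
I}, North-Holland, Amsterdam, 1970.

\bibitem[GP1]{GP1} D. Grantcharov, A. Pianzola, Automorphisms and twisted
loop algebras of finite dimensional simple Lie superalgebras, {\it Int.
Math. Res. Not.} {\bf 73} (2004), 3937--3962.

\bibitem[GP2]{GP2} D. Grantcharov, A. Pianzola, Automorphisms of toroidal
Lie superalgebras, arXiv:math/0602247 (2006). Revised version: {\it J.
Algebra} {\bf 319} (2008).

\bibitem[Kl]{Kl} A. A. Klyachko, Automorphisms and isomorphisms of Chevalley
groups and algebras, arXiv:0708.2256.

\bibitem[KKLV]{KKLV} F. Knop, H. Kraft, D. Luna, T. Vust, Local properties
of algebraic group actions, in {\it Algebraische Transformationsgruppen und
Invariantentheorie}, DMV Seminar {\bf 13}, Birkh\"auser, Basel, 1989,
63--75.

\bibitem[M]{M} J. S. Milne, {\it \'Etale Cohomology}, Princeton University
Press, Princeton, 1980.

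\bibitem[P1]{P1} A. Pianzola, Automorphisms of toroidal Lie algebras and
their central quotients, {\it J. Algebra Appl.} {\bf 1} (2002), 113--121.

\bibitem[P2]{P2} A. Pianzola, Locally trivial principal homogeneous spaces
and conjugacy theorems for Lie algebras, {\it J. Algebra} {\bf 275} (2004),
600--614.

\bibitem[P3]{P3} A. Pianzola, Line bundles and conjugacy theorems for
toroidal Lie algebras, {\it C. R. Acad. Sci. Canada} {\bf 22} (2000),
125--128.

\bibitem[R]{R} M. Rosenlicht, Some basic theorems on algebraic groups, {\it
Amer. J. Math.} {\bf 78} (1956), 401--443.

\bibitem[S]{S} V. Serganova, Automorphisms of simple Lie superalgebras, {\it
Math. USSR Izv.} {\bf 24} (1985), 539--551.

\end{thebibliography}
\end{document}
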